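\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ECC}{\mathsf{ECC}}
\newcounter{prot}
\newcommand{\protocol}[3]{%
  \refstepcounter{prot}\label{prot:#2}%
  \begin{tcolorbox}[breakable, enhanced, colback=blue!4]
  \small
  \begin{center}\textbf{Protocol~\theprot: #1}\end{center}
  #3
  \end{tcolorbox}}

\begin{document}

\title{Short Proofs for Interactive Coding with Adaptive Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Alice and Bob want to swap their inputs over a channel that an adversary can corrupt. They speak in a fixed order, but each may leave whenever they like, and the adversary's budget is proportional to the length of the run that results. Gupta and Zhang~\cite{GZ23} proved the best previous bounds for this problem, each by a detailed case analysis.

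We give short, self-contained proofs of these bounds. Two of the three constants improve in the process.

\begin{itemize}
\item In the \emph{full termination} model, a run lasts until both parties have left. We obtain resilience $\frac1{2+\sqrt2}-\epsilon$ from a protocol whose analysis consists of two inequalities. We also show, with one greedy attack, that resilience $3-\sqrt7\approx0.3542$ is impossible. The earlier bound was $0.358$.
\item In the \emph{speaker termination} model, a run is measured only up to the last symbol spoken. We obtain resilience $\frac4{11}-\epsilon\approx0.3636$ from a protocol with small integer parameters. The earlier bound was $\frac{9-\sqrt{57}}4\approx0.3625$.
\end{itemize}

\thispagestyle{empty}
\newpage
\tableofcontents
\newpage

\section{Introduction}

Interactive coding, which began with the work of Schulman~\cite{Sch96}, asks how much noise a conversation can survive. Its most basic task is \emph{message exchange}: Alice holds $x\in\{0,1\}^n$, Bob holds $y\in\{0,1\}^n$, and each must learn what the other holds. After that they can both evaluate any function of $(x,y)$.

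If the length of the protocol and the order of speaking are both fixed, then the best resilience over a large alphabet is $\frac14$~\cite{BR11}. Agrawal, Gelles and Sahai~\cite{AGS16} discovered that the parties can do better by choosing when to stop. A party who notices heavy noise can cut the run short, and this reduces the budget that the adversary turns out to have had. The same feature makes proofs delicate, since the adversary influences both the number of errors and the length against which they are measured.

\subsection{The Full Termination Model}

In the full termination model of Gupta and Zhang~\cite{GZ23}, the budget is a fraction of all the rounds up to the departure of the second party. Their central result is that the optimal resilience in this model lies between $\frac1{2+\sqrt2}$ and $0.358$. We give simpler proofs of both halves.

\begin{theorem}[{\cite[Theorem 1.2]{GZ23}}]\label{thm:full}
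For all $\epsilon>0$ and $n\ge1$, message exchange in the full termination model can be performed with resilience $\frac1{2+\sqrt2}-\epsilon$, using $O(n/\epsilon)$ rounds and an alphabet of size $O_\epsilon(1)$.
\end{theorem}

\begin{theorem}\label{thm:upper}
If $2^n\ge|\Sigma|+3$, then message exchange over the alphabet $\Sigma$ cannot be performed with resilience $3-\sqrt7$ in the full termination model.
\end{theorem}

Since $3-\sqrt7<0.358$, Theorem~\ref{thm:upper} implies \cite[Theorem 1.3]{GZ23}, where the alphabet has constant size and $n$ is large. Some condition on $n$ is necessary. If an input fits in one symbol, then the obvious two-round protocol is resilient to every rate below $\frac12$, because no error is allowed at all.

\subsection{The Speaker Termination Model}

In the older model of~\cite{AGS16}, listening adds nothing to the budget once the speaking is over. Gupta and Zhang used this to reach resilience $\frac{9-\sqrt{57}}4$, and so to separate the two models. Their longest proof is the one for this result, and we simplify it too.

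\begin{theorem}\label{thm:speaker}
For all $\epsilon>0$ and $n\ge1$, message exchange in the speaker termination model can be performed with resilience $\frac4{11}-\epsilon$, using $O(n/\epsilon)$ rounds and an alphabet of size $O_\epsilon(1)$.
\end{theorem}

Taking $\epsilon=\frac1{1000}$ gives \cite[Theorem 1.1]{GZ23}.

\subsection{Summary of Results}

Figure~\ref{fig:summary} compares the bounds, leaving out $\epsilon$. The exact optimum remains open in both models. We do not revisit the results of~\cite{GZ23} on channels with feedback, which are independent of these.

\begin{figure}[h!]
\centering
\begin{tabular}{llll}
\toprule
\textbf{Model} & \textbf{Bound} & \textbf{\cite{GZ23}} & \textbf{This paper}\\
\midrule
Full termination & Protocol & $\frac1{2+\sqrt2}\approx0.2929$ & $\frac1{2+\sqrt2}\approx0.2929$\\
\addlinespace
Full termination & Impossibility & $0.358$ & $3-\sqrt7\approx0.3542$\\
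\addlinespace
Speaker termination & Protocol & $\frac{9-\sqrt{57}}4\approx0.3625$ & $\frac4{11}\approx0.3636$\\
\bottomrule
\end{tabular}
\caption{Message exchange with adaptive termination over large alphabets}
\label{fig:summary}
\end{figure}

\subsection{Related Work}

\paragraph{Adaptive Protocols.}
For speaker termination, \cite{AGS16} gave a protocol with resilience $\frac13-\epsilon$ and ruled out $\frac12$. A separate line of work fixes the length and lets the order of speaking adapt~\cite{GHS14,EKS21}. The survey~\cite{Gel17} covers the wider area. We know of no proofs of the three bounds in~\cite{GZ23} other than the original ones.

\paragraph{Sources of the Ideas.}
Our proofs use no earlier theorem, but they owe a good deal to earlier ideas.
\begin{itemize}
\item In Protocol~\ref{prot:full}, the idea that Bob should say less when he sees more noise is from~\cite{AGS16}. The length of his message and the threshold $N/\sqrt2$ are from~\cite{GZ23}. Tallying the evidence against each candidate until only one is left is familiar from feedback coding and liar games~\cite{Ber68,Pel02}. We contribute its use as Alice's stopping rule, and the analysis.
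\item Showing one party a mixture of two runs is the standard attack~\cite{BR11,AGS16}. Part~(i) of our Lemma~\ref{lem:active} is essentially \cite[Lemma 4.3]{GZ23}. Part~(ii) adapts the last attack in their impossibility proof, which stops one party early and keeps the other going. We contribute the greedy, uneven division of errors and the extremal choice that breaks the symmetry between the parties.
\item Protocol~\ref{prot:speaker} keeps the design of \cite[Section 5]{GZ23}: there are three messages, Bob reports his guess, and Alice confirms it by silence or corrects it at a length that depends on the noise. We contribute Bob's short message, his final decoding rule, and the analysis.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:overview} explains where the savings come from, and Section~\ref{sec:models} defines the models and the code we use. Theorems~\ref{thm:full} and~\ref{thm:upper} are proved in Section~\ref{sec:full}, and Theorem~\ref{thm:speaker} in Section~\ref{sec:speaker}. The proofs do not depend on the overview or on one another.

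\section{Technical Overview}\label{sec:overview}

\subsection{The Full Termination Protocol (Theorem~\ref{thm:full})}

Alice sends $N$ symbols. Bob sees $t$ apparent errors and answers with $2m\approx\sqrt2\,(N-2t)$ symbols. Alice does not know $m$, so she needs a rule for when to leave. In~\cite{GZ23} she watches her distance to the \emph{best} candidate for $y$. Her departure time then depends on which candidate is ahead and on how each error was spent. The analysis has to separate Bob's three possible outcomes, the two orders of departure, and three kinds of corruption.

We have her watch the \emph{second best} candidate. She discards a candidate once it has been contradicted $\ell\approx N/\sqrt2$ times, and leaves when at most one remains. A wrong candidate is contradicted by nearly every uncorrupted round, whether Bob is speaking or silent. So if there are $e$ errors in Bob's rounds, she listens for at most about $\ell+e$ rounds, whatever those errors look like. With $\mu=\max(e,m)$, the whole proof is that, up to small terms,
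\[
\text{every run has length at most }N+\ell+\mu,\qquad\text{and every failed run has at least }t+\mu\text{ errors.}
\]

\subsection{The Impossibility Bound (Theorem~\ref{thm:upper})}

Run the protocol twice, with different inputs for Bob, and show Alice the same symbols in both runs. Each of Bob's rounds costs one error, in a run of our choice. The proof in~\cite{GZ23} splits this cost evenly, which may fail if Bob leaves in one run and stays in the other. To recover, it applies the attack in six configurations of inputs, sorts the resulting termination times, and assembles a further attack from them.

We instead give each error to whichever run can afford it. A run in which Bob is still present is certain to last a good while longer, so it can afford more than half of the errors. We check that the other run can always pay for the rest.

\subsection{The Speaker Termination Protocol (Theorem~\ref{thm:speaker})}

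The analysis in~\cite{GZ23} treats about ten kinds of attack, with parameters involving $\sqrt{57}$. We first show that Alice decodes Bob's entire message correctly in every run that is within budget. From then on she knows his guess and the exact number of errors in his message. Bob's final decision is a count of agreements: he keeps his first guess unless a rival reaches a fixed score.

In~\cite{GZ23}, Bob aborts when Alice's first message is too noisy. We let him send a short message instead. He can safely do this at a lower noise level, which raises the resilience and leaves room to use integer parameters.

\section{Model Definitions}\label{sec:models}

As in~\cite{GZ23}, protocols are deterministic. Every round is assigned in advance to one party, who sends a symbol of $\Sigma$ to the other. At the end of a round, a party may \emph{terminate} and output a guess for the other's input. A party is \emph{active} up to and including that round. Afterwards they hear nothing, and the silence symbol $\emptyset\notin\Sigma$ is sent in their rounds. Everything a party does is determined by their input and the symbols they have heard. As in~\cite{AGS16}, each protocol has some finite bound on its number of rounds.

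The adversary knows the inputs and may change any transmission, including $\emptyset$, into any other element of $\Sigma\cup\{\emptyset\}$. Each change is an \emph{error}, and $E$ denotes the number of errors in a run.

\begin{definition}[Full Termination Model]
The \emph{length} $R$ of a run is the last round in which some party is active.
\end{definition}

\begin{definition}[Speaker Termination Model]
The \emph{length} $R$ of a run is the last round whose speaker is active. Errors made after round $R$ still count towards $E$.
\end{definition}

In either model, a protocol has \emph{resilience} $\alpha$ if both guesses are correct in every run with $E\le\alpha R$. The number of symbols actually spoken is at most $R$, so Theorem~\ref{thm:speaker} also holds if the budget is based on that number.

Each of our protocols uses one code, supplied by Gilbert's greedy argument~\cite{Gil52}.

\begin{lemma}\label{lem:code}
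Let $c,k$ be positive integers and let $|\Sigma|=2^{c+1}$. Any set of at most $2^k$ messages has an encoding $\ECC$ into $\Sigma^{ck}$ in which distinct codewords agree in at most $k$ positions.
\end{lemma}

\begin{proof}
The fraction of words that agree with a given word in $k$ or more positions is at most $\binom{ck}{k}|\Sigma|^{-k}\le2^{-k}$. So while fewer than $2^k$ codewords have been chosen, there is room for another.
\end{proof}

Note that prefixes of distinct codewords also agree in at most $k$ positions.

\section{Error Resilience in the Full Termination Model}\label{sec:full}

\subsection{$1/(2+\sqrt2)$ Construction}

\protocol{Resilience $\frac1{2+\sqrt2}-\epsilon$ with Full Termination}{full}{
Let $k=n$, $N=\lceil2/\epsilon\rceil k$ and $\ell=\lceil N/\sqrt2\,\rceil$. Take $\ECC:\{0,1\}^n\to\Sigma^{2N}$ from Lemma~\ref{lem:code}. The first $N$ rounds are Alice's, and all later rounds are Bob's.
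\begin{enumerate}
\item Alice sends the first $N$ symbols of $\ECC(x)$.
\item Bob finds an input $\hat x$ whose codeword prefix is nearest to what he heard, at Hamming distance $t$. He sets
\[
m=\left\lceil\max(N-2t,\,0)/\sqrt2\,\right\rceil,
\]
sends the first $2m$ symbols of $\ECC(y)$, and terminates with output $\hat x$.
\item In Bob's $i$th round, Alice gives a \emph{strike} to every candidate $y'\in\{0,1\}^n$, unless $i\le2N$ and she hears the $i$th symbol of $\ECC(y')$. A candidate with $\ell$ strikes is eliminated. She terminates as soon as at most one candidate remains, and outputs it (or anything, if none remains).
\end{enumerate}
}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $e$ be the number of errors in Bob's rounds, and put $\mu=\max(e,m)$. We show that every run satisfies
\begin{equation}\label{eq:length}
R\le N+\ell+\mu+k,
\end{equation}
and that every run with a wrong output satisfies
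\begin{equation}\label{eq:errors}
E\ge t+\mu-k.
\end{equation}

A candidate $y'\ne y$ can avoid a strike only in a corrupted round, or in one of at most $k$ rounds where $\ECC(y')$ agrees with $\ECC(y)$. Hence all wrong candidates are gone, and Alice has terminated, within $\ell+e+k$ of Bob's rounds. Bob himself uses $2m\le\ell+m$ of these rounds. This proves~\eqref{eq:length}.

For~\eqref{eq:errors}, note that Alice's rounds contain at least $t$ errors, by the choice of $\hat x$.
\begin{itemize}
\item If Bob is wrong, then they also contain at least $N-k-t$ errors, by the triangle inequality. Since $m\le\max(N-2t,0)$, they contain at least $t+m-k$. So $E\ge t+m-k+e\ge t+\mu-k$.
\item If Alice is wrong, then $y$ received $\ell$ strikes. Each came in a corrupted round or in one of the $R-N-2m$ rounds after Bob terminated. By~\eqref{eq:length}, $\ell\le e+(\ell+\mu+k-2m)$, that is, $2m\le e+\mu+k$. Whether $\mu=m$ or $\mu=e$, we get $e\ge\mu-k$. So $E\ge t+e\ge t+\mu-k$.
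\end{itemize}

Now let $\alpha=\frac1{2+\sqrt2}=1-\frac1{\sqrt2}$. The definitions of $m$ and $\ell$ give $t+(1-\alpha)m\ge\frac N2$ and $\alpha(N+\ell)\le\frac N2+\alpha$. Using $\mu\ge m$ and then~\eqref{eq:length},
\[
t+\mu\;\ge\;\tfrac N2+\alpha\mu\;\ge\;\alpha R-\alpha(k+1)\;>\;\alpha R-k.
\]
By~\eqref{eq:errors}, a run with a wrong output has $E>\alpha R-2k\ge(\alpha-\epsilon)R$, because $R\ge N\ge2k/\epsilon$. Finally, no run lasts more than $3N+\ell=O(n/\epsilon)$ rounds.
\end{proof}

\subsection{Upper Bound on Resilience}

Let $\delta=3-\sqrt7$ and $\rho=\frac{\delta}{1-\delta}$. We need only two facts about these numbers:
\begin{equation}\label{eq:delta}
\rho\ge\tfrac12\qquad\text{and}\qquad\rho+\delta\left(1+\tfrac\rho2\right)=1.
\end{equation}
The second is a rearrangement of $\delta^2-6\delta+2=0$.

Suppose for contradiction that some protocol has resilience $\delta$. Let $a(r)$ and $b(r)$ count the rounds among $1,\dots,r$ that are assigned to Alice and to Bob, so that $a(r)+b(r)=r$. Let $q$ be the fewest symbols that a party can have heard on terminating, minimized over both parties, all inputs and all received strings. By symmetry we may assume that Alice attains the minimum: on some input $x^*$ and some received string $w$ of length $q$, she terminates and outputs some $y^*$.

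\begin{lemma}\label{lem:active}
Suppose that Bob is active in round $r$ of a run of length $R$. Then
\begin{enumerate}
\item[(i)] $\delta R>\rho\,b(r)$;
\item[(ii)] $q+a(r)>\rho\,b(r)$, provided that Bob's input is not $y^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Say that Bob terminates in round $T$, so $r\le T\le R$. Give Alice an input different from his output, and make him hear the same symbols as before. This run fails, has length at least $T$, and has at most $a(T)$ errors. Hence $a(T)>\delta T$, and $b(r)\le b(T)<(1-\delta)R$.

(ii) Give Alice the input $x^*$ and make her hear $w$. Make Bob hear the same symbols as before up to round $r$. This run has at most $q+a(r)$ errors, and it fails because Alice outputs $y^*$. Bob is again active in round $r$, so by~(i) its budget exceeds $\rho\,b(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix any input for Alice. Since $2^n-1>|\Sigma|+1$, there are distinct inputs $y_1,y_2\ne y^*$ on which, without noise, Bob transmits the same element of $\Sigma\cup\{\emptyset\}$ in his first round. We build two runs side by side, with Bob holding $y_i$ in run $i$. Alice will hear the same symbols in both, so one of them will fail. It suffices to keep both within budget.

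We interfere only in a round $r$ in which Alice is active and the two copies of Bob transmit different symbols. We then deliver one of these symbols in both runs, which adds one error to a run of our choice. Define the \emph{allowance} of run $i$ in round $r$ to be
\[
\beta_i=\begin{cases}\rho\,b(r)&\text{if Bob is active in round $r$ of run $i$,}\\ \delta r&\text{otherwise.}\end{cases}
\]
However run $i$ continues, its final budget is at least $\beta_i$. This follows from Lemma~\ref{lem:active}(i) in the first case, and from Alice being active in the second.

We claim that $\beta_1+\beta_2\ge b(r)$. At least one copy of Bob is active, since the two symbols differ. If both are, use $\rho\ge\frac12$. If one has terminated, then he heard at least $q$ symbols, so $q\le a(r)$. Lemma~\ref{lem:active}(ii), applied to the other copy, gives $a(r)>\frac\rho2b(r)$. By~\eqref{eq:delta},
\[
\beta_1+\beta_2=\rho\,b(r)+\delta\bigl(a(r)+b(r)\bigr)>b(r).
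\]

Let $c_i$ be the number of errors in run $i$ before round $r$. Bob's first round cost nothing, and each of his other rounds before $r$ cost at most one error in total. Hence $(c_1+1)+(c_2+1)\le b(r)\le\beta_1+\beta_2$, and so $c_i+1\le\beta_i$ for some $i$. We put the new error in that run. Neither run ever exceeds its final budget, which is the desired contradiction.
\end{proof}

\section{Error Resilience in the Speaker Termination Model}\label{sec:speaker}

\subsection{$4/11$ Construction}

\protocol{Resilience $\frac4{11}-\epsilon$ with Speaker Termination}{speaker}{
Let $k=2n+1$ and $u=\lceil1/\epsilon\rceil k$. Take from Lemma~\ref{lem:code} a code $\ECC$ of length $14u$ whose messages are all inputs and all pairs of inputs. There are three blocks: $3u$ rounds for Alice, $8u$ for Bob, and $11u$ more for Alice.
\begin{enumerate}
\item Alice sends the first $3u$ symbols of $\ECC(x)$.
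\item Bob finds an input $\hat x$ whose codeword prefix is nearest to what he heard, at distance $t$.

If $t<u$, he sends a \emph{long} message, the first $8u$ symbols of $\ECC(\hat x,y)$.

Otherwise he sends a \emph{short} message, the first $u$ symbols of $\ECC(y)$, and terminates with output $\hat x$. We regard a short message as padded with $\emptyset$ to length $8u$.
\item Alice finds a long or short message nearest to what she heard, at distance $s$. If it is long, the guess it contains is not $x$, and $s<2u$, then she \emph{replies} with the next $11u-\lceil11s/4\rceil$ symbols of $\ECC(x)$. In any case she then terminates, and outputs the value of $y$ contained in that message.
\item If Bob is still active, he listens to the third block. The \emph{score} of an input $x'\ne\hat x$ is the number of positions in which $\ECC(x')$ agrees with the $14u$ symbols he has heard in all. If some score is at least $4u$, he outputs an input with the highest score. Otherwise he outputs $\hat x$.
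\end{enumerate}
}

\begin{proof}[Proof of Theorem~\ref{thm:speaker}]
Consider a run with $E\le(\frac4{11}-\epsilon)R$. Since $R\ge4u$, we have $E\le\frac4{11}R-4k$. The run has one of three shapes:
\[
\begin{array}{llll}
\text{(a)}&\text{short message, no reply:}&R=4u,&E<\frac32u-4k;\\[3pt]
\text{(b)}&\text{long message, no reply:}&R=11u,&E\le4u-4k;\\[3pt]
\text{(c)}&\text{Alice replies:}&R=22u-\lceil11s/4\rceil,\quad&E\le8u-s-4k.
\end{array}
\]
Let $e_1\ge t$ and $e_2\ge s$ be the numbers of errors in the first two blocks.

\paragraph{Alice decodes Bob's message correctly.}
Otherwise $e_2+s$ is at least the distance between the sent and the decoded message. This distance is at least $u-k$, and it is at least $8u-k$ if either message is long. In~(a) we would get $E\ge t+e_2\ge u+\frac{u-k}2$. In~(b) we would get $e_2\ge\frac{8u-k}2$. In~(c) the decoded message is long, so we would get $e_2\ge8u-k-s$. Each is over budget. Hence Alice outputs $y$, and $s=e_2$.

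\paragraph{Bob outputs $x$.}
If $\hat x\ne x$, then $e_1+t\ge3u-k$. In~(a) this would give $e_1\ge\frac{3u-k}2$, which is over budget, so Bob is right.

In~(b), $\hat x\ne x$ would give $e_1>2u-k$, and also $s\ge2u$ because Alice did not reply. This too is over budget, so $\hat x=x$. An input other than $x$ can score only in corrupted rounds and in at most $k$ others. Every score is therefore at most $E+k<4u$, and Bob keeps $\hat x$.

In~(c), since Alice decoded correctly, we have $\hat x\ne x$, $t<u$ and $s<2u$. Her two blocks contain $F=E-s\le8u-2s-4k$ errors, so the score of $x$ is at least
\[
14u-\lceil11s/4\rceil-F\;\ge\;6u-\tfrac34s\;>\;4u.
\]
Now take any $x'\notin\{x,\hat x\}$. In more than $2u$ rounds of the first block, Bob heard the symbol of $\ECC(\hat x)$. In all but at most $2k$ of them, that symbol differs from those of both $\ECC(x)$ and $\ECC(x')$, so the round is corrupted and yet does not score for $x'$. The score of $x'$ is thus at most
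\[
F-(2u-2k)+k\;<\;6u-2s.
\]
This is less than the score of $x$, so Bob outputs $x$.
\end{proof}

\end{document}
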